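\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[Minimal log discrepancies of foliations]
{Constructibility and lower semi-continuity of minimal log discrepancies for foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E18; Secondary 14B05, 32S65, 12H05}
\keywords{minimal log discrepancy, foliation, arc space, valued differential field, LSC conjecture}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
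\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\begin{abstract}
We prove that the minimal log discrepancy of a foliation is a constructible function
of the closed point, for foliations of any rank on any normal complex variety.
As an application, we prove that it is lower semi-continuous on varieties with
quotient singularities, and on klt finite quotients of complete intersections whose
singular locus has codimension at least the corank plus two.
No resolution of foliation singularities is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Minimal log discrepancies measure the singularities that occur in the minimal model
program. Ambro \cite{Amb99} conjectured that they are lower semi-continuous (LSC),
and Shokurov \cite{Sho04} showed that this property, together with the ascending
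chain condition, gives the termination of flips. Foliations have their own minimal
model program (see \cite{CS26}) and their own minimal log discrepancies \cite{Che21}.
We study the foliated form of Ambro's conjecture over $\C$.

\begin{conj}[LSC conjecture for foliations]\label{conj:LSC}
Let $(X,\F,\Delta)$ be a foliated triple. Then $x\mapsto\mld_x(\F,\Delta)$ is lower
semi-continuous on the closed points of $X$ for the Zariski topology.
\end{conj}

Ambro's conjecture is the case $\F=T_X$. That case is treated by Ein, Musta\c{t}\u{a}
and Yasuda \cite{EMY03} for smooth varieties, by Ein and Musta\c{t}\u{a} \cite{EM04}
for local complete intersections, and by Nakamura \cite{Nak16} for quotient
singularities. Nakamura and Shibata \cite{NS22,NS23,NS26} treat finite quotients of
complete intersections, and a recent preprint of Landi \cite{Lan26} treats all log
pairs. For foliations of smaller rank, Chen \cite{Che21} and Liu, Meng and Xie
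\cite{LMX} study minimal log discrepancies on surfaces. Corr\^ea \cite{Cor26} studies
foliated discrepancies through arcs tangent to the foliation, and obtains
semi-continuity for a variant defined by means of ordinary pairs. To our knowledge,
Conjecture \ref{conj:LSC} has been open even for smooth $X$.

Our first result settles it in every dimension and every rank for varieties with
quotient singularities, and for a class of hyperquotient singularities.

\begin{thm}[$=$ Theorem \ref{thm:LSC}]\label{thm:LSC_intro}
Let $(X,\F,\Delta)$ be a foliated triple, and let $q$ be the corank of $\F$.
Conjecture \ref{conj:LSC} holds if $X$ has quotient singularities. More generally,
it holds under the following condition.
\begin{itemize}
\item[$(\star)$] $X$ is klt, $K_\F$ is $\mathbb Q$-Cartier, and $X$ is \'etale locally
of the form $\overline X/G$. Here $\overline X$ is a local complete intersection whose
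singular locus is empty or has codimension at least $q+2$, and $G$ is a finite group
acting freely in codimension one.
\end{itemize}
\end{thm}

For example, $(\star)$ holds for every corank one foliation on a $\mathbb Q$-factorial
terminal threefold. The foliation need not be log canonical or algebraically integrable.

Conjecture \ref{conj:LSC} can be divided into a constructibility statement and an
inequality under specialization. We prove the inequality only under $(\star)$, so the
conjecture remains open for arbitrary singular $X$. Constructibility, which occupies
most of the paper, holds with no restriction.

\begin{thm}[$=$ Theorem \ref{thm:constr}]\label{thm:constr_intro}
For any foliated triple $(X,\F,\Delta)$, the function $x\mapsto\mld_x(\F,\Delta)$ takes
finitely many values, and its fibers are constructible.
\end{thm}

For $\F=T_X$, Ambro \cite{Amb99} deduces this from a single log resolution. Let us
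explain why foliations need another argument. The reduction theorems of Seidenberg,
Cano \cite{Can04}, and McQuillan and Panazzolo \cite{MP13} concern dimension at most
three. Moreover, foliation singularities do not vary constructibly in general. For
$\lambda\ne0$, the plane foliation given by $x\partial_x+\lambda y\partial_y$ fails to
be canonical exactly when $\lambda\in\mathbb Q_{>0}$, and the number of blow-ups needed
to reduce it is unbounded. We have to show that such resonances never affect the
minimal log discrepancy.

We interpret a log discrepancy as the volume of the lattice of deformations of an arc
along the leaves. The size of this lattice is governed by the radius of convergence of
non-linear differential equations over a field of Laurent series. The key point
(Theorem \ref{thm:finite}) is that, once the linearized equation has been made
unipotent, finitely many order inequalities guarantee convergence. Its proof uses the
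methods of Kaplansky \cite{Kap42}, in the form developed for valued differential fields
by Scanlon \cite{Sca00} and by Aschenbrenner, van den Dries and van der Hoeven
\cite{ADH17}. For linear equations on curves, a finiteness theorem of a similar kind is
due to Poineau and Pulita \cite{PP15}.

For the inequality, we contract jets to constant jets as in \cite{EMY03}, and we use the
twisted arcs of Denef and Loeser \cite{DL02}. We need the $\C[t]$-models attached to
semi-invariant equations in \cite{NS23}, and a codimension estimate from \cite{NS22}.
The foliation enters through differential forms on jet schemes, whose vanishing passes
to limits.

Section \ref{sec:pre} expresses log discrepancies in terms of arcs. Section
\ref{sec:flow} proves the convergence criterion. Sections \ref{sec:constr} and
\ref{sec:LSC} prove Theorems \ref{thm:constr_intro} and \ref{thm:LSC_intro},
respectively.

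\section*{Notation}
\begin{itemize}
\item Varieties are defined over $\C$. All fields contain $\C$, and all valuations and
derivations are trivial on $\C$. A \textit{function field} is a finitely generated
extension of $\C$.
\item We write $\ord$ for the $t$-adic order, normalized by $\ord t=1$, and $\Lie$ for
the Lie derivative.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Foliated triples}
Let $X$ be a normal variety of dimension $n$ with function field $K$. A
\textit{foliation} is a saturated subsheaf $\F\subset T_X$ closed under the Lie bracket.
We denote its rank by $r\ge1$, its corank by $q=n-r$, and its generic fiber by
$\F_K\subset\Der(K)$. We fix $0\ne\xi\in\bigwedge^r\F_K$. On every normal model of $K$,
we take the divisor of the rational section $\xi^{-1}$ as the canonical divisor of the
induced foliation.

A \textit{foliated triple} $(X,\F,\Delta)$ consists of $X$, $\F$ and an effective
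$\mathbb R$-divisor $\Delta$ such that $K_\F+\Delta$ is $\mathbb R$-Cartier. For a prime
divisor $E$ on a normal birational model $\pi\colon X'\to X$, with induced foliation
$\F'$, we set
\[
a_E(\F,\Delta):=\ord_E\bigl(K_{\F'}-\pi^*(K_\F+\Delta)\bigr)+\varepsilon(E).
\]
Here $\varepsilon(E)=0$ if $E$ is $\F'$-invariant, and $\varepsilon(E)=1$ otherwise.
A \textit{divisorial valuation} is a valuation $v=\ell\ord_E$ with $\ell\in\Z_{>0}$, and
we set $a_v:=\ell a_E$. For a closed point $x$, we define
\[
\mld_x(\F,\Delta):=\inf\{a_v(\F,\Delta)\mid v\text{ is divisorial with center }x\}.
\]
This is the infimum of the $a_E$ if they are all non-negative, and it is $-\infty$
otherwise. It is unchanged on passing to an \'etale neighborhood of $x$.

Let $T_v$ be the stalk of $T_{X'}(-\log E)$ at the generic point of $E$, and let $\xi_v$
generate $\bigwedge^r(T_v\cap\F_K)$. Since $T_v\cap\F_K$ has colength $\varepsilon(E)$ in
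the stalk of $\F'$, we have
\begin{equation}\label{eq:av}
a_v(\F,\Delta)=v(\xi_v/\xi)-v(K_\F+\Delta).
\end{equation}

\subsection{Arcs and tangent lattices}
An \textit{arc of a function field} $K$ is a $\C$-embedding $p\colon K\to\kappa((t))$,
where $\kappa$ is any field. An element $D=\sum D_jt^j$ of $\Der(\kappa)[[t]]$ acts on
$\kappa((t))$ as a derivation, each $D_j$ acting on the coefficients. It kills $t$ and
does not decrease orders.

\begin{defi}
The \textit{tangent lattice} of $p$ is the $\kappa[[t]]$-module
\[
T(p):=\{D\circ p\mid D\in\Der(\kappa)[[t]]\}\subset\Der(K)\otimes_K\kappa((t)).
\]
Every form $d\log f$ is integral on $T(p)$, so $T(p)$ is finitely generated. We call $p$
\textit{thick} if the rank of $T(p)$ is the transcendence degree of $K$. In this case we
set
\[
\Lambda(p):=T(p)\cap\bigl(\F_K\otimes\kappa((t))\bigr),
\]
and define $\vol(p)\in\Z$ by $\bigwedge^r\Lambda(p)=t^{\vol(p)}\kappa[[t]]\,\xi$.
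\end{defi}

\begin{lem}\label{lem:thick}
\begin{enumerate}
\item If $p$ is thick and $v:=\ord\circ p$ is non-trivial, then $v$ is divisorial and
$v(\xi_v/\xi)\le\vol(p)$.
\item Every divisorial valuation $v$ is induced by an arc $p$ such that
\[
\{D\circ p\mid D\in\Der(\kappa)\}=T(p)=T_v\otimes\kappa[[t]].
\]
In particular, $\vol(p)=v(\xi_v/\xi)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a uniformizer $u_0$ of $v$, and lifts $u_1,\dots,u_s\in K$ of a transcendence
basis of the residue field. The algebraic closure of $\C(u_1,\dots,u_s)$ in the
completion of $K$ is a coefficient field. Elements of $T(p)$ are continuous, so they are
determined by their values on $u_0,\dots,u_s$. Hence $s\ge n-1$, and $v$ is divisorial by
Zariski's lemma \cite[Lemma 2.45]{KM98}. The forms $d\log f$ generate the dual of $T_v$.
Thus $T(p)\subset T_v\otimes\kappa[[t]]$, which gives the inequality.

(2) Write $v=\ell\ord_E$, and take \'etale coordinates $u_0,\dots,u_{n-1}$ near a general
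point of $E=(u_0=0)$. Let $p$ be the generic arc having contact order $\ell$ with $E$,
over any extension $\kappa$ of its residue field. The coefficients of
$t^{-\ell}p(u_0),p(u_1),\dots,p(u_{n-1})$ are algebraically independent. A derivation of
$\kappa$ can therefore take arbitrary values on them.
\end{proof}

We call the arc constructed in (2) a \textit{standard arc} of $v$.

\section{A finite criterion for the convergence of flows}\label{sec:flow}

We call a derivation $\delta$ of a function field $K$ \textit{unipotent} if
$\Omega_{K/\C}$ has a basis $\eta_1,\eta_2,\dots$ such that
$\Lie_\delta\eta_i\in\sum_{j<i}K\eta_j$ for every $i$. This section is devoted to the
following statement.

\begin{thm}\label{thm:finite}
Let $\delta$ be a unipotent derivation of a function field $K$, and let
$H\subset K^\times$ be finite. Then there is a finite set $\Phi\subset K^\times$ with the
following property. If a valuation $v\colon K^\times\to\Z$ and an integer $e$ satisfy
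\[
v(\delta g)+e\ge v(g)\qquad(g\in\Phi),
\]
then $v(\delta^jh)+je\ge v(h)$ for all $h\in H$ and all $j\ge0$.
\end{thm}

\subsection{Monotone fields}
A field with a valuation $v$ of arbitrary rank and a derivation $\partial$ is
\textit{monotone} if $v(\partial f)\ge v(f)$ for all $f$. We write $\OO$ for its valuation
ring and $\mathfrak m$ for the maximal ideal. For a polynomial $P$ in $Y_0,\dots,Y_m$, we
set
\[
P_j:=\partial P/\partial Y_j,\qquad P[y]:=P(y,\partial y,\dots,\partial^my).
\]
The next lemma gives a weak form of differential henselianity (cf.\ \cite{Sca00}).

\begin{lem}\label{lem:hensel}
A monotone function field $L$ has a monotone extension $\KK$ which is differentially
algebraic over $\C$ and satisfies the following condition.
\begin{itemize}
\item[(H)] If $Q\in\OO[Y_0,\dots,Y_m]$, $Q(0)\in\mathfrak m$ and $Q_m(0)\in\OO^\times$,
then $Q[\eta]=0$ for some $\eta\in\KK$ with $v(\eta)\ge v(Q(0))$.
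\end{itemize}
\end{lem}
\begin{proof}
By transfinite iteration, it suffices to solve one such equation over a monotone field
$L_0$ in a monotone extension of finite transcendence degree. We may assume that
$u:=Q(0)\ne0$. By monotonicity, $u^{-1}Q[uZ]$ is a polynomial with coefficients in $\OO$
in the derivatives $Z_0,\dots,Z_m$ of $Z$. Its reduction has degree one, and the
coefficient of $Z_m$ is non-zero.

Let $L_1$ be the henselization of $L_0(Z_0,\dots,Z_{m-1})$ with the Gauss valuation. The
equation has a root $Z_m\in\OO_{L_1}$. Extend $\partial$ to $L_1$ by
$\partial Z_j=Z_{j+1}$ for $j<m$. Since $\OO_{L_1}$ is ind-\'etale over
$\OO_{L_0}[Z_0,\dots,Z_{m-1}]$, it is preserved by $\partial$. The value group is
unchanged, so $L_1$ is monotone. We take $\eta=uZ_0$.
\end{proof}

We fix such an extension $\KK$, with value group $\Gamma$. Let $\mathcal A$ be the union
of all finitely generated $\partial$-stable $\C$-subalgebras of $\OO=\OO_\KK$. This union
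is directed. Its fraction field $E$ is a differential subfield of $\KK$.

\begin{lem}\label{lem:tame}
\begin{enumerate}
\item We have $\mathcal A=E\cap\OO$.
\item Let $\beta=(\beta_0,\dots,\beta_m)\in\OO^{m+1}$ satisfy
$\partial\beta_j\in\mathcal A[\beta]$ for $j<m$. Suppose that $Q(\beta)=0$ and
$Q_m(\beta)\in\OO^\times$ for some polynomial $Q$ over $\mathcal A$. Then every $\beta_j$
belongs to $\mathcal A$.
\item The extension $\KK/E$ is immediate.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $A\subset\OO$ be finitely generated and stable, and let $0\ne a\in A$. The ideal
$I=(a,\partial a,\partial^2a,\dots)$ of $A$ is finitely generated. The algebra $A[I/a]$ is
stable, and it lies in $\OO$ by monotonicity. Hence $\partial a/a\in\mathcal A$, and so
$\partial f/f\in\mathcal A$ for every $f\in E^\times$. If moreover $f\in\OO$, then $A[f]$
is stable whenever $A$ contains $\partial f/f$.

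(2) Differentiating $Q(\beta)=0$ shows that $A[\beta,Q_m(\beta)^{-1}]$ is stable for a
sufficiently large finitely generated stable $A\subset\mathcal A$.

(3) Let $y\in\OO$. Its residue is differentially algebraic over $\C$. Take a relation
$P\in\C[Y_0,\dots,Y_m]$ for the residue, of minimal order and then of minimal degree in
$Y_m$. Then $P[y]\in\mathfrak m$ and $P_m[y]\in\OO^\times$. By (H), there is
$b\equiv y\pmod{\mathfrak m}$ with $P[b]=0$, and $b\in\mathcal A$ by (2). Thus the residue
fields agree.

Let $f\in\KK^\times$. Set $g:=\partial f/f$, and take $g_0\in\mathcal A$ with
$g-g_0\in\mathfrak m$. By (H), the equation $\partial\eta+(g-g_0)(1+\eta)=0$ has a
solution in $\mathfrak m$. Then $f_0:=f(1+\eta)$ satisfies $\partial f_0=g_0f_0$, so $f_0$
or $f_0^{-1}$ lies in $\mathcal A$. Thus the value groups agree.
\end{proof}

\begin{lem}\label{lem:extend}
Let $M/N$ be an immediate extension of valued fields with $M$ maximally complete, and let
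$I\subset M$ be an $\OO_M$-submodule. A derivation $D\colon N\to M$ satisfying $Df\in fI$
for all $f$ extends to a derivation of $M$ with the same property.
\end{lem}
\begin{proof}
By Zorn's lemma, we may assume that $D$ has no proper extension with this property. The
property passes to the henselization, whose valuation ring is ind-\'etale over $\OO_N$ and
has the same value group. Hence $N$ is henselian. As the residue characteristic is zero,
$N$ is algebraically maximal.

Suppose that $z\in M\setminus N$. By \cite{Kap42}, $z$ is a pseudo-limit of a
pseudo-Cauchy sequence of transcendental type over $N$. Thus $z$ is transcendental, and
every non-zero $g\in N[z]$ can be written, for $b\in N$ close enough to $z$, as
\[
g=c_0\Bigl(1+\sum_{i\ge1}c_i(z-b)^i\Bigr),\qquad c_i\in N,\quad
v\bigl(c_i(z-b)^i\bigr)>0\ \ (i\ge1).
\]
The cosets $Db+(z-b)I$, for $b\in N$, are totally ordered by inclusion. They have a common
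point because $M$ is maximally complete. Define $Dz$ to be such a point. Then
$D(z-b)\in(z-b)I$ for all $b$, and the expression above gives $Dg\in gI$. This extends $D$
to $N(z)$, a contradiction.
\end{proof}

\subsection{Unipotent derivations}

\begin{prop}\label{prop:tame}
If the derivation $\partial$ of $L$ is unipotent, then $L\subset E$.
\end{prop}
\begin{proof}
Suppose that $y\in L\setminus E$, and set $y_j:=\partial^jy$. By Lemma \ref{lem:tame}(3),
\[
S:=\{v(y-a)\mid a\in E\}
\]
is a non-empty initial segment of $\Gamma$ without a largest element.

\smallskip\noindent\textit{Step 1: an approximate equation for $y$.}
Write $P_{(\alpha)}$ for the divided partial derivatives of a polynomial $P$. We call a
non-zero $P\in E[Y_0,Y_1,\dots]$ \textit{steady} if there is $\gamma\in S$ such that
\[
v(P_{(\alpha)}[y])+|\alpha|\gamma>v(P[y])\qquad\text{for all }\alpha\ne0.
\]
This forces $P[y]\ne0$. Since $y$ is differentially algebraic, some non-zero $P$ is not
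steady. Choose one for which the order $m$, the degree in $Y_m$, and the total degree are
lexicographically minimal. Then all non-zero polynomials in $Y_0,\dots,Y_{m-1}$ are
steady, and so are all non-zero $P_j$. Scale $P$ so that $\min_jv(P_j[y])=0$. The
steadiness of the $P_j$ gives
\begin{equation}\label{eq:linear}
v(P_{(\alpha)}[y])+(|\alpha|-1)\gamma>0\qquad(|\alpha|\ge2)
\end{equation}
for all sufficiently large $\gamma\in S$. Since $P$ is not steady, $v(P[y])\ge\gamma$ for
all these $\gamma$. Therefore
\begin{equation}\label{eq:small}
v(P[y])>S.
\end{equation}

\smallskip\noindent\textit{Step 2: we show that $v(P_m[y])=0$.}
We may assume that $m\ge1$. Let $\partial$ act on differentials by the Lie derivative, and
let $\eta_1,\eta_2,\dots$ be a basis of $\Omega_{L/\C}$ as in the definition of
unipotence. Suppose that $\eta\equiv g\eta_i$ modulo $\eta_1,\dots,\eta_{i-1}$, with
$g\ne0$. Then $(\partial-\partial g/g)\eta$ lies in the span of $\eta_1,\dots,\eta_{i-1}$.
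Repeating this, we find a monic operator $U\in\OO_L[\partial]$ with $U(dy)=0$.

Let $N:=EL\subset\KK$, and let $M$ be a maximally complete immediate extension of the
valued field $N$. Set
\[
I:=\{c\in M\mid v(c)+\gamma>0\text{ for some }\gamma\in S\}.
\]
The elements $y_0,\dots,y_{m-1}$ are algebraically independent over $E$. For $i<m$, let
$D_i$ be the $E$-derivation $\partial/\partial y_i$ of $E(y_0,\dots,y_{m-1})$. By
steadiness, $D_if\in fI$ for every $f$. We extend $D_i$ to $M$ by Lemma \ref{lem:extend}.

The group $\Gamma_0:=\{\lambda\in\Gamma\mid S+\lambda=S\}$ is convex. Let
$(\OO',\mathfrak m')$ be the valuation ring of the coarsening $M^\times\to\Gamma/\Gamma_0$.
We claim that
\begin{equation}\label{eq:coarse}
D_iy_j\in\OO',\qquad D_i(\partial^jP[y])\in\mathfrak m'\qquad(j\ge0).
\end{equation}
For every $a\in E$, we have $D_iy_j=D_i(y_j-\partial^ja)\in(y-a)I$. So
$S-v(D_iy_j)\subset S$ if $D_iy_j\ne0$, which proves the first assertion. For
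$u:=\partial^jP[y]$, we have $v(u)>S$ by \eqref{eq:small}. Since $D_iu\in uI$, there is
$\gamma\in S$ with $v(D_iu)+\gamma>S$. This proves the second assertion.

Let $\overline N$ be the residue field of $\OO'\cap N$. It is a monotone field with value
group $\Gamma_0$. Set $V:=\sum_jP_j[y]\partial^j$, so that $V(dy)=d(P[y])$ in
$\Omega_{N/E}$. Consider the $N$-linear maps
\[
N[\partial]\to M,\qquad W=\sum c_j\partial^j\longmapsto\langle D_i,W(dy)\rangle
=\sum c_jD_iy_j.
\]
By \eqref{eq:coarse}, they induce $\overline N$-linear maps
$\overline N[\partial]\to\OO'/\mathfrak m'$. These kill the left ideal generated by the
reductions $\overline U$ and $\overline V$. Their values on $1,\dots,\partial^{m-1}$ form
the identity matrix. Hence the monic generator $R$ of this left ideal has order at least
$m$. Since $\overline V$ is non-zero and has order at most $m$, we obtain
\[
\overline V=\overline{P_m[y]}\,R,\qquad\overline U=R'R
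\]
with $R'$ monic.

The Gauss valuation $v(\sum c_j\partial^j)=\min_jv(c_j)$ on $\overline N[\partial]$ is
additive on products. Indeed, conjugation by a scalar preserves it by monotonicity, and the
ring of operators over the residue field is a domain. We have $v(\overline U)=0$, and
$v(R),v(R')\le0$ because these operators are monic. Thus $v(R)=0$. Since
$v(\overline V)=0$, we conclude that $v(P_m[y])=0$.

\smallskip\noindent\textit{Step 3: an exact solution.}
Take $\gamma\in S$ satisfying \eqref{eq:linear}, and take $a,\rho\in E$ with
$v(y-a)=v(\rho)=\gamma$. By Steps 1 and 2, condition (H) applies to
$\rho^{-1}P[y+\rho Z]$. We obtain $b\in\KK$ such that
\[
P[b]=0,\qquad v(b-y)\ge v(P[y])>S.
\]
The elements $\beta_j:=(\partial^jb-\partial^ja)/\rho$ lie in $\OO$, and
$\partial\beta_j=\beta_{j+1}-(\partial\rho/\rho)\beta_j$. The tuple
$\beta=(\beta_0,\dots,\beta_m)$ is a zero of
\[
Q(Z_0,\dots,Z_m):=\rho^{-1}P(a+\rho Z_0,\dots,\partial^ma+\rho Z_m).
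\]
By \eqref{eq:linear} and \eqref{eq:small}, the coefficients of $Q$ lie in
$E\cap\OO=\mathcal A$, and $Q_m(\beta)\equiv P_m[y]\pmod{\mathfrak m}$. Lemma
\ref{lem:tame}(2) gives $b\in E$. This contradicts $v(b-y)>S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose that every finite $\Phi\subset K^\times$ admits a counterexample
$(v_\Phi,e_\Phi)$. Let $L:=K(\rho)$ with $\rho$ a variable. Set $\delta\rho:=0$ and
$\partial:=\rho\delta$. Then $\partial$ is unipotent, because $d\rho$ is invariant and
$\Lie_\partial\eta=\rho\Lie_\delta\eta+\eta(\delta)\,d\rho$. Extend $v_\Phi$ to $L$ by
\[
v_\Phi\Bigl(\sum f_i\rho^i\Bigr):=\min_i\bigl(v_\Phi(f_i)+ie_\Phi\bigr).
\]
Take an ultrafilter on the set of all $\Phi$ which contains $\{\Phi\mid g\in\Phi\}$ for
every $g\in K^\times$. The ultraproduct of the $v_\Phi$ is a valuation $v$ on $L$, and
$(L,v,\partial)$ is monotone.

By Proposition \ref{prop:tame} and Lemma \ref{lem:tame}(1), there is a finitely generated
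stable subalgebra $A\subset\OO_\KK$ containing $\partial h/h$ for all $h\in H$. Then
$\partial^jh/h\in A\cap L$ for all $j$. For an algebraically closed, non-trivially valued
field $\KK'\supset L$, consider the following assertion:
\begin{quote}
there is an $L$-algebra homomorphism $L[A]\to\KK'$ which maps the generators of $A$ into
the valuation ring.
\end{quote}
This is a first-order formula with parameters in $L$. Algebraically closed non-trivially
valued fields admit quantifier elimination (Robinson; see \cite[Section 3.6]{ADH17}). So
the truth of the assertion depends only on finitely many inequalities between values of
elements of $L$. It is true for $v$, hence for some $v_\Phi$. For this $\Phi$, we get
$v_\Phi(\rho^j\delta^jh/h)\ge0$ for all $h\in H$ and all $j$, a contradiction.
\end{proof}

\section{Constructibility of minimal log discrepancies}\label{sec:constr}

Let $(X,\F,\Delta)$ be a foliated triple with function field $K$. As Theorem
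\ref{thm:constr_intro} is local, we assume that $X$ is closed in $\A^N$, with coordinate
functions $x_1,\dots,x_N$. We also assume that $K_\F+\Delta=\sum d_i\operatorname{div}(h_i)$
with $d_i\in\mathbb R$ and $h_i\in K^\times$.

\subsection{The conormal frame bundle}
Let $\omega_1,\dots,\omega_q$ be a basis of the annihilator
$\F_K^\perp\subset\Omega_{K/\C}$. Introduce variables $g_{ab}$ for $1\le a,b\le q$, and
$z=(z_1,\dots,z_N)$. We set
\[
\widetilde K:=K(g_{ab},z),\qquad\eta_a:=\sum_bg_{ab}\omega_b.
\]
The variables $z$ will record the center of an arc. The operator $\Lie_D$, for $D\in\F_K$,
preserves $\F_K^\perp$ and is $K$-linear in $D$ there; this is the Bott connection. Hence
$D$ has a unique lift $\widetilde D\in\Der(\widetilde K)$ such that
$\Lie_{\widetilde D}\eta_a=0$ and $\widetilde Dz=0$. Lifting is $K$-linear and preserves
brackets. The lifts span a foliation $\G\subset\Der(\widetilde K)$ of rank $r$. For thick
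arcs of $\widetilde K$, we define $\Lambda(p)$ and $\vol(p)$ using $\G$ and the lift of
$\xi$.

We call a tuple $\mathbf f=(f_1,\dots,f_j)$ in $\widetilde K^\times$ \textit{independent}
if the forms $d\log f_i$ are linearly independent on $\G$. When $j=r$, the \textit{frame}
of $\mathbf f$ is the dual basis $\delta_1,\dots,\delta_r$ of $\G$. Its members commute. We
define $J_{\mathbf f}\in\widetilde K^\times$ by
$\delta_1\wedge\dots\wedge\delta_r=J_{\mathbf f}\,\xi$. The forms $d\log f_i$ are integral
on $\Lambda(p)$, so every thick arc satisfies
\begin{equation}\label{eq:lower}
\vol(p)\ge\ord p(J_{\mathbf f}).
\end{equation}

\begin{lem}\label{lem:unip}
Each member $\delta_i$ of a frame is a unipotent derivation of $\widetilde K$.
\end{lem}
\begin{proof}
Let $e_{ab}$ be the vector fields generating the left action of $\operatorname{GL}_q$ on
$(g_{ab})$. They commute with the lifts $\widetilde D$. Take $\zeta_{ab}\in\G^\perp$ dual
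to them. Then $\Lie_{\widetilde D}\zeta_{ab}$ annihilates $\G$ and all $e_{a'b'}$. It
therefore lies in the span of the forms $dz_l$ and $\eta_a$. By the linearity of the Bott
connection of $\G$, the same holds for $\Lie_{\delta_i}\zeta_{ab}$. The forms $dz_l$,
$\eta_a$ and $d\log f_j$ are killed by $\Lie_{\delta_i}$. Together with the $\zeta_{ab}$,
they form the required basis.
\end{proof}

For a finite set $H\subset\widetilde K^\times$, we say that an arc $p'$ is an
\textit{$H$-modification} of a thick arc $p$ if it is thick, its coefficient field contains
that of $p$, and
\[
p'(z)=p(z),\qquad\ord p'(h)=\ord p(h)\quad(h\in H).
\]

\begin{lem}\label{lem:flow}
Fix a frame $\delta_1,\dots,\delta_r$, an index $i$, and a finite set
$H\subset\widetilde K^\times$. There is a finite set $\Phi\subset\widetilde K^\times$ with
the following property. If a thick arc $p$ and an integer $e$ satisfy
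\[
\ord p(\delta_ig)+e\ge\ord p(g)\qquad(g\in\Phi),
\]
then $p$ has an $H$-modification $p'$ such that $\Lambda(p')$ contains $\Lambda(p)$ and
$t^e\delta_i$. Here we compare vectors by their coordinates in the frame.
\end{lem}
\begin{proof}
Take a finitely generated $\C$-algebra $B$ with fraction field $\widetilde K$ which
contains $H$ and $z$, and is stable under all $\delta_l$. Enlarge $H$ so that it generates
$B$. Let $\Phi$ be given by Theorem \ref{thm:finite} and Lemma \ref{lem:unip}. For $h\in B$,
we set
\[
p'(h):=\sum_{j\ge0}\frac{(st^e)^j}{j!}\,p(\delta_i^jh).
\]
For $h\in H$, this lies in $p(h)(1+s\kappa[[s,t]])$. Hence $p'$ is a ring homomorphism
$B\to\kappa[[s,t]][t^{-1}]$. It is injective, since it gives $p$ at $s=0$. Thus it defines
an arc $p'\colon\widetilde K\to\kappa((s))((t))$ with the required orders and with
$p'(z)=p(z)$.

Let derivations of $\kappa$ act on the coefficients of $\kappa((s))$. A determinant
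expressing the thickness of $p$ stays non-zero for $p'$, because it is non-zero at $s=0$.
If $D\circ p=\sum c_l\,p\circ\delta_l$, then $D\circ p'=\sum c_l\,p'\circ\delta_l$, because
the $\delta_l$ commute. Finally, $\partial_s\circ p'=t^e\,p'\circ\delta_i$.
\end{proof}

\begin{prop}\label{prop:frames}
For a finite set $H\subset\widetilde K^\times$, there is a finite set $\mathcal T$ of
independent $r$-tuples with the following property. Every thick arc $p$ has an
$H$-modification $p'$ such that $\vol(p')\le\vol(p)$, and such that the frame of some
$\mathbf f\in\mathcal T$ is a basis of $\Lambda(p')$.
\end{prop}
\begin{proof}
We add to $H$ the function $J_{\mathbf f^0}$ for one independent $r$-tuple $\mathbf f^0$.
We construct a finite tree of independent tuples, starting from the empty tuple. Given a
node $\mathbf f$ of length $j<r$, complete it to an independent $r$-tuple $\mathbf f^+$.
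Let $\delta_{\mathbf f}$ be the last member of its frame; it kills $f_1,\dots,f_j$. Let
$\Phi_{\mathbf f}$ be the set given by Lemma \ref{lem:flow} for $\delta_{\mathbf f}$ and
$H\cup\{J_{\mathbf f^+}\}$. The children of $\mathbf f$ are the tuples $(\mathbf f,g)$ with
$g\in\Phi_{\mathbf f}$ and $\delta_{\mathbf f}g\ne0$. Let $\mathcal T$ be the set of nodes
of length $r$.

We say that a node $\mathbf f$ of length $j$ is \textit{adapted} to $p$ if
\[
(d\log f_1,\dots,d\log f_j)\colon\Lambda(p)\to\kappa[[t]]^j
\]
is surjective. The empty tuple is adapted. Suppose that $\mathbf f$ is adapted and $j<r$.
Let $e$ be the least integer with $t^e\delta_{\mathbf f}\in\Lambda(p)$. Then
\[
\ord p(\delta_{\mathbf f}g)+e\ge\ord p(g)\qquad(g\in\widetilde K^\times).
\]
If equality holds for some $g\in\Phi_{\mathbf f}$, then the child $(\mathbf f,g)$ is
adapted. Otherwise, Lemma \ref{lem:flow} applies with $e-1$. It gives an $H$-modification
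whose lattice is strictly larger and which has the same order on $J_{\mathbf f^+}$. Its
volume is therefore at most $\vol(p)-1$. In that case, we replace $p$ by this modification
and start again from the empty tuple.

The order of $J_{\mathbf f^0}$ never changes. By \eqref{eq:lower}, we start again only
finitely many times. We eventually reach an adapted node of length $r$.
\end{proof}

\subsection{Proof of constructibility}

\begin{thm}\label{thm:constr}
For any foliated triple $(X,\F,\Delta)$, the function $x\mapsto\mld_x(\F,\Delta)$ takes
finitely many values, and its fibers are constructible.
\end{thm}
\begin{proof}
Let $H$ consist of the $h_i$ and the $x_l-z_l$, and let $\mathcal T$ be as in Proposition
\ref{prop:frames}. For $\mathbf f\in\mathcal T$ with frame $\delta_1,\dots,\delta_r$, we
define sets $H_i$ and $\Phi_i$ by descending induction. We start from
$H_r:=H\cup\{J_{\mathbf f}\}$. We let $\Phi_i$ be given by Lemma \ref{lem:flow} for
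$\delta_i$ and $H_i$, and we set
\[
H_{i-1}:=(H_i\cup\Phi_i\cup\delta_i\Phi_i)\setminus\{0\}.
\]
For a closed point $x\in X$, we call a pair $(\mathbf f,p)$ \textit{admissible at $x$} if
$\mathbf f\in\mathcal T$, and $p$ is a thick arc of $\widetilde K$ such that
\begin{itemize}
\item[(a)] $p(z)\equiv x\pmod t$;
\item[(b)] $\ord p(x_l-z_l)>0$ for all $l$;
\item[(c)] $\ord p(\delta_ig)\ge\ord p(g)$ for all $i$ and all $g\in\Phi_i$.
\end{itemize}
We claim that
\begin{equation}\label{eq:formula}
\mld_x(\F,\Delta)=\inf\Bigl\{\ord p(J_{\mathbf f})-\sum d_i\ord p(h_i)\ \Big|\
(\mathbf f,p)\text{ is admissible at }x\Bigr\}.
\end{equation}

Let $(\mathbf f,p)$ be admissible. We apply Lemma \ref{lem:flow} with $e=0$ to
$\delta_1,\dots,\delta_r$ in this order. By the choice of the $H_i$, each step preserves
the conditions needed later. We obtain an $H_r$-modification $p'$ whose lattice contains
the whole frame. Thus $\vol(p')\le\ord p(J_{\mathbf f})$. The restriction of $p'$ to $K$ is
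thick, has center $x$, and has volume at most $\vol(p')$. Lemma \ref{lem:thick}(1) and
\eqref{eq:av} give the inequality $\le$ in \eqref{eq:formula}.

Conversely, let $v$ be a divisorial valuation with center $x$, and let $p$ be a standard
arc of $v$. Take a basis $D_1,\dots,D_r$ of $T_v\cap\F_K$, and a basis
$\omega'=(\omega'_a)$ of $T_v^*\cap\F_K^\perp$. Then $\Lie_{D_i}\omega'=A_i\omega'$ for
matrices $A_i$ over the valuation ring of $v$. Write $\eta=u\omega'$. We have
$\widetilde K=K(u,z)$ and $\widetilde D_iu=-uA_i$.

We adjoin variables $U=(U_{ab})$ and $U'=(U'_l)$ to $\kappa$, and extend $p$ to
$\widetilde K$ by $p(u)=U$ and $p(z)=x+tU'$. This arc is thick. The derivation of $\kappa$
which induces $D_i$ extends by $U\mapsto-Up(A_i)$ and $U'\mapsto0$, and the extension
induces $\widetilde D_i$. Hence $\vol(p)\le v(\xi_v/\xi)$. Take $p'$ and $\mathbf f$ as in
Proposition \ref{prop:frames}. Since each $\delta_i$ lies in $\Lambda(p')$, condition (c)
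holds. So $(\mathbf f,p')$ is admissible at $x$, and
\[
\ord p'(J_{\mathbf f})=\vol(p')\le v(\xi_v/\xi),\qquad\ord p'(h_i)=v(h_i).
\]
This proves \eqref{eq:formula}.

Conditions (b) and (c), and the number in \eqref{eq:formula}, involve only the orders of a
fixed finite set of functions. Take a smooth model $Y$ of $\widetilde K$, proper over
$\A^N$ through $z$, on which the divisors of these functions are supported in a simple
normal crossing divisor $\sum E_j$. For a set $I$ of indices, let
$E_I^\circ:=\bigcap_{j\in I}E_j\setminus\bigcup_{j\notin I}E_j$.

An arc satisfying (a) has a center on $Y$, and its contact orders $m_j$ with the $E_j$
determine all the orders in question. Let $(m_j)$ be a vector of non-negative integers with
support $I$. It comes from a thick arc satisfying (a) if and only if $x\in z(E_I^\circ)$.
The necessity is clear. For the sufficiency, take a closed point of $E_I^\circ$ over $x$,
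and local coordinates $y_j$ there which include equations of the $E_j$ for $j\in I$. Set
$y_j=U_jt^{m_j}$ for $j\in I$ and $y_j=U_jt$ otherwise, with independent variables $U_j$.

Consequently, $\mld_x(\F,\Delta)$ depends only on which of the finitely many constructible
sets $z(E_I^\circ)$ contain $x$.
\end{proof}

\section{Twisted arcs and the LSC conjecture}\label{sec:LSC}

In this section we assume $(\star)$, and we work \'etale locally at a closed point $x$.
Thus $X=\overline X/G$, where $G$ has order $d$ and acts linearly on $\A^N$, the subvariety
$\overline X\subset\A^N$ is $G$-stable of codimension $c$, and $x$ is the image of the
origin. The variety $\overline X$ is klt. We shrink $X$ around $x$ when necessary.

\subsection{Local equations}

\begin{lem}\label{lem:omega}
Near the origin, the determinant of the conormal sheaf of the pulled back foliation
$\overline\F$ is generated by the restriction of a polynomial $q$-form $\omega$ on $\A^N$.
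\end{lem}
\begin{proof}
We may assume that $q\ge1$. Then $\overline X$ is smooth in codimension two. By purity for
complete intersections \cite[Expos\'e X, Th\'eor\`eme 3.4]{SGA2}, index one covers of
$\overline X$ are \'etale. So $K_{\overline\F}$ is Cartier, and the determinant
$\OO(K_{\overline X}-K_{\overline\F})$ is an invertible subsheaf of
$(\Omega^q_{\overline X})^{**}$. On a local complete intersection whose singular locus has
codimension at least $q+2$, the sheaf $\Omega^q$ is reflexive (see \cite{MV19}). Hence a
local generator lifts to $\A^N$.
\end{proof}

Since $\Delta$ is effective and $\mathbb R$-Cartier, its pullback has the form
$\sum d_i\operatorname{div}(h_i)$ with $d_i>0$ and with polynomials $h_i$.

Fix a primitive $d$-th root of unity $\zeta$. For $\gamma\in G$, choose linear coordinates
$x_i$, and local equations $f_1,\dots,f_c$ of $\overline X$, such that
\[
\gamma^*x_i=\zeta^{a_i}x_i,\qquad\gamma^*f_j=\zeta^{w_j}f_j\qquad(0\le a_i,w_j<d).
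\]
Following \cite{NS23}, we substitute $x_i=t^{a_i/d}y_i$ and define
\[
g_j:=t^{-w_j/d}f_j(t^{a_1/d}y_1,\dots,t^{a_N/d}y_N)\in\C[t,y].
\]
Let $B_\gamma$ be the $\C[t]$-scheme $(g_1=\dots=g_c=0)$. An \textit{arc of $B_\gamma$} is a
solution $y\in\kappa[[t]]^N$. Its \textit{center} is the value of $(t^{a_i/d}y_i)_i$ at
$t=0$, and we consider only arcs with center in $\overline X$. Such an arc induces an arc on
$X$. Conversely, an arc on $X$ with dense image and with $\kappa$ algebraically closed lifts
to $\overline X$ over $\kappa[[t^{1/d}]]$. The lift is equivariant for some $\gamma$, so it
is an arc of $B_\gamma$ (see \cite{DL02}).

For an arc $p$ of $B_\gamma$, let $e(p)$ be the least order of a $c\times c$ minor of
$(\partial g_j/\partial y_i)$ at $p$. If $e(p)<\infty$, then the kernel
$T_B(p)\subset\kappa[[t]]^N$ of this matrix is a saturated submodule of rank $n$. It contains
$T(p)=\{Dy\mid D\in\Der(\kappa)[[t]]\}$. Let $b(p)$ be the length of $T_B(p)/T(p)$. If $b(p)$
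is finite, then $p$ induces a thick arc of $K$ with tangent lattice $T(p)$. Let $\beta(p)$ be
the least order of the values of $\omega$ on $q$-tuples in $T(p)$.

\begin{lem}\label{lem:order}
Set $\alpha_\gamma:=(\sum a_i-\sum w_j)/d$. If $e(p)$ and $b(p)$ are finite, then
\[
\vol(p)-\ord_p(K_\F+\Delta)=\alpha_\gamma+b(p)-e(p)-\beta(p)-\sum d_i\ord p(h_i).
\]
\end{lem}
\begin{proof}
The generator $\Omega=dx/df$ of the canonical sheaf of $\overline X$ becomes
$t^{\alpha_\gamma}dy/dg$. It has order $\alpha_\gamma-e(p)$ on a basis of $T_B(p)$, and hence
order $\alpha_\gamma-e(p)+b(p)$ on a basis of $T(p)$. Write $\iota_\xi\Omega=h\omega$. Then
$-\operatorname{div}(h)$ is the pullback of $K_\F$. Evaluating $\Omega$ on a basis of $T(p)$
which extends a basis of $\Lambda(p)$, we see that the same order equals
$\vol(p)+\ord p(h)+\beta(p)$.
\end{proof}

\subsection{Jets}
Let $\psi_m$ denote reduction modulo $t^m$, so that jets are points of $\A^{Nm}$. A
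\textit{cylinder} is the inverse image of a constructible set under some $\psi_m$. If $W$ is a
cylinder of arcs of $B_\gamma$ on which $e$ is constant and finite, then
$\codim_BW:=mn-\dim\psi_m(W)$ is independent of $m\gg0$.

\begin{lem}[{\cite[Lemma 2.34]{NS22}}]\label{lem:codim}
Let $W$ be an irreducible locally closed cylinder of arcs of $\A^N$ on which
$\ord g_j\ge m$ for all $j$. Suppose that the set $W_B$ of arcs of $B_\gamma$ in $W$ is
non-empty, and that $e$ has a constant finite value $e_0$ on it. Then
\[
\codim_BW_B\le\codim W+e_0-cm.
\]
\end{lem}

The next lemma plays the role of \cite[Claim 5.2]{NS22}.

\begin{lem}\label{lem:deep}
For every $m$, there is an arc $p$ of $B_\gamma$ with $\psi_m(p)=0$ and $e(p)<\infty$.
\end{lem}
\begin{proof}
Take a projective $G$-equivariant resolution of $\overline X$ whose reduced fiber $Z$ over the
origin is a simple normal crossing divisor. Since $\overline X$ has rational singularities, $Z$
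is connected and $H^i(Z,\OO_Z)=0$ for $i>0$ \cite[Lemma 1.2]{Nam01}. By the coherent Lefschetz
formula \cite{BFQ79}, $\gamma$ has a fixed point on $Z$. Take local coordinates $u_i$ on the
resolution at this point with $\gamma^*u_i=\zeta^{b_i}u_i$. Set $u_i=U_it^{M+b_i/d}$, where the
$U_i$ are variables and $M\gg0$. The image of this arc has the required properties.
\end{proof}

We say that a regular form on an affine space \textit{vanishes on} a subvariety $V$ if its
pullback to the smooth locus of $V$ is zero. By resolution and generic smoothness, it then
vanishes on every subvariety of $V$.

\begin{lem}\label{lem:forms}
Let $C$ be a smooth curve, and let $\mathcal V\subset\A^M\times C$ be a closed subvariety
dominating $C$. If a regular form $\sigma$ on $\A^M$ vanishes on the general fiber of
$\mathcal V$, then it vanishes on each component of every fiber.
\end{lem}
\begin{proof}
Let $\tau$ be a local parameter at a point of $C$. We have $\sigma\wedge d\tau=0$ on the smooth
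locus of the normalization of $\mathcal V$. At a general point of a component $D$ of $(\tau=0)$
on the normalization, write $\tau=u^l$ with an analytic coordinate $u$. Then
$\sigma\wedge du=0$, so $\sigma$ pulls back to zero on $D$. The assertion follows by generic
smoothness.
\end{proof}

\subsection{Proof of lower semi-continuity}

\begin{thm}\label{thm:LSC}
Conjecture \ref{conj:LSC} holds for every foliated triple satisfying $(\star)$. In particular,
it holds when $X$ has quotient singularities.
\end{thm}
\begin{proof}
Quotient singularities are klt and $\mathbb Q$-factorial, so they satisfy $(\star)$ with
$\overline X$ smooth. By Theorem \ref{thm:constr}, it suffices to prove the following statement
for $a\in\mathbb R$. If $C\subset X$ is an irreducible curve through $x$, and
$\mld_s(\F,\Delta)<a$ for general $s\in C$, then $\mld_x(\F,\Delta)<a$.

\smallskip\noindent\textit{Step 1: a variety of jets over a general point.}
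Take a divisorial valuation $v$ with center $s$ and $a_v(\F,\Delta)<a$. Lift a standard arc of
$v$ to an arc $p$ of some $B_\gamma$, with center $\overline s$. We replace $t^{1/d}$ by
$\lambda t^{1/d}$ in the corresponding arc on $\overline X$, where $\lambda$ is a new variable.
The result is again a lift of a standard arc of $v$. At $\lambda=0$, it specializes to the
constant arc $y=\overline s$. Write $e$, $b$, $\beta$ and $n_i$ for $e(p)$, $b(p)$, $\beta(p)$
and $\ord p(h_i)$. By Lemma \ref{lem:order},
\begin{equation}\label{eq:less}
\alpha_\gamma+b-e-\beta-\sum d_in_i<a.
\end{equation}

Split the coordinates as $y=(y',y'')$ so that $J:=(\partial g/\partial y'')(p)$ is a square
matrix whose determinant has order $e$. Then $y'$ identifies $T_B(p)$ with $\kappa[[t]]^n$.
Take $m\gg0$. By Lemma \ref{lem:thick}(2), the coefficients of $y'$ modulo $t^m$ have
transcendence degree $mn-b$. Let $u$ be a vector of $c$ power series whose coefficients are new
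variables. Let $V_s\subset\A^{Nm}$ be the variety with generic point
\[
\psi_m\bigl(y',\ y''+t^mJ^{-1}u\bigr).
\]
This jet agrees with $p$ modulo $t^{m-e}$, and it has transcendence degree $e$ over $\kappa$.
Evaluating $\omega$ and $h_i$ on the universal jet, with $dt=0$, gives expansions
$\sum\omega_\nu t^\nu$ and $\sum h_{i,\nu}t^\nu$ with $\nu\in\frac1d\Z_{\ge0}$. For $\nu<m$, the
coefficients are regular forms and functions on $\A^{Nm}$. The variety $V_s$ has the following
properties.
\begin{enumerate}
\item[(i)] $\dim V_s\ge mn-b+e$.
\item[(ii)] All $g_j$ vanish modulo $t^m$ on $V_s$.
\item[(iii)] The forms $\omega_\nu$ for $\nu<\beta$, and the functions $h_{i,\nu}$ for
$\nu<n_i$, vanish on $V_s$.
\item[(iv)] All jets in $V_s$ have center $\overline s$, and $V_s$ contains the constant jet
$\overline s$.
\end{enumerate}

\smallskip\noindent\textit{Step 2: specialization.}
There are countably many possibilities for $(\gamma,m,e,b,\beta,(n_i))$ and for the Hilbert
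polynomial of the projective closure of $V_s$. Hence these data are the same for uncountably many
$\overline s$ on one component $\overline C$ of the inverse image of $C$. Conditions (i)--(iv) are
constructible in families. So there are a smooth curve $C'$, finite over $\overline C$, and a
closed subvariety of $\A^{Nm}\times C'$ dominating $C'$ whose general fiber satisfies (i)--(iv).

The curve $\overline C$ contains the origin, which is the only point over $x$. Take a fiber over a
point of $C'$ above the origin. By (iv), it has a component $V_0$ containing the zero jet. By Lemma
\ref{lem:forms}, $V_0$ satisfies (i)--(iv) with $\overline s=0$.

\smallskip\noindent\textit{Step 3: a valuation with center $x$.}
Let $e_0$ be the least value of the function $e$ on the arcs of $B_\gamma$ in $\psi_m^{-1}(V_0)$. It
is finite by Lemma \ref{lem:deep}. Let $W\subset\psi_m^{-1}(V_0)$ be the open subset on which some
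$c\times c$ Jacobian minor has order at most $e_0$. By (i), we have $\codim W\le cm+b-e$. Lemma
\ref{lem:codim} gives
\[
b_0:=\codim_BW_B\le b-e+e_0.
\]
Let $p_0$ be the generic point of a component of $W_B$ of codimension $b_0$. For $m'\gg0$, the jet
$\psi_{m'}(p_0)$ has transcendence degree $m'n-b_0$. Hence the image of $T(p_0)$ in
$T_B(p_0)/t^{m'}T_B(p_0)$ has colength at most $b_0$, and so $b(p_0)\le b_0$. Together with (iii),
this gives
\[
b(p_0)-e(p_0)\le b-e,\qquad\beta(p_0)\ge\beta,\qquad\ord p_0(h_i)\ge n_i.
\]
The arc $p_0$ induces a thick arc of $K$ with center $x$. Its valuation $v_0$ is divisorial by Lemma
\ref{lem:thick}(1). By the same lemma, \eqref{eq:av}, Lemma \ref{lem:order} and \eqref{eq:less}, we
obtain $a_{v_0}(\F,\Delta)<a$.
\end{proof}

\end{document}
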